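# A short proof that the moduli space of hyperelliptic curves with at least 4g+7 marked points is of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space of hyperelliptic curves of genus $g\ge2$ with $n$ marked points has Kodaira dimension $4g+3$ for $n=4g+6$, and is of general type for $n\ge4g+7$. We prove this by writing down a single pluricanonical form. A count of valuations and the AM–GM inequality show that it vanishes at infinity. No modular compactification and no analysis of singularities is needed.

## 1. Introduction

We work over $\mathbb C$. Let $H_{g,n}$ be the coarse moduli space of smooth hyperelliptic curves of genus $g\ge2$ with $n$ ordered marked points, and let $\overline H_{g,n}$ be its closure in $\overline M_{g,n}$. It is irreducible of dimension $2g-1+n$. The Kodaira dimension $\kappa$ always means that of a smooth projective birational model.

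**Theorem.** *Let $g\ge2$.*

1. *If $n\ge4g+7$, then $\overline H_{g,n}$ is of general type.*
2. *If $n=4g+6$, then $\kappa(\overline H_{g,n})=4g+3$. In particular, it is non-negative.*

### Previous results

The space $\overline H_{g,n}$ is uniruled for $n\le4g+4$ by Benzo [Be], and for $n=4g+5$ by Agostini and Barros [AB].

Part 1 and the non-negativity in part 2 form the main theorem of Schwarz's thesis [S1, Theorem 4.1.1]. The singularity analysis there assumes that the stack of pointed stable hyperelliptic curves is smooth, which is false in general. The revised paper [S2] acknowledges this, and proves only that the canonical divisor is big, respectively effective.

The Theorem as stated above was proved by Barros and Mullane [BM, Theorem 1.1]. Theirs is the only previous complete proof that I know. It has the following steps:

- Replace $\overline H_{g,n}$ by a Hurwitz space of pointed admissible double covers.
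- Classify the non-canonical singularities of that space by the Reid–Tai criterion.
- Extend pluricanonical forms over those singularities, following Harris and Mumford.
- Compute the canonical class, and prove its positivity using Keel's relations on $\overline M_{0,2g+2+n}/S_{2g+2}$.
- For the upper bound in part 2, study the decompositions of a special nef curve class.

### What is new

The statement is known; the proof is new. Write the curve as $y^2=f(T)$, where $f=T^{2g+2}+a_1T^{2g+1}+\dots+a_{2g+2}$. Let $x_1,\dots,x_n$ be the $T$-coordinates of the marked points, with $x_1,x_2,x_3$ held fixed. Consider

$$
\omega=\operatorname{disc}(f)^{\frac{n-4g-6}{8g+4}}\prod_{i<j}(x_i-x_j)^{\frac{g-1}{n-1}}\;
\frac{dx_4\wedge\dots\wedge dx_n\wedge da_1\wedge\dots\wedge da_{2g+2}}{\sqrt{f(x_1)\cdots f(x_n)}}. \tag{1}
$$

We show directly that, for $n\ge4g+6$, a power of $\omega$ is regular on a smooth projective model. It vanishes along every divisor on which two of the $x_i$ collide. For $n\ge4g+7$ it also vanishes along the discriminant, and these zeros force general type.

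Beyond elementary algebraic geometry, the proof of Schwarz's statement uses only Hironaka's theorem that a smooth quasi-projective variety is an open subset of a smooth projective one. The additional upper bound $\kappa\le4g+3$ uses Iitaka's easy addition inequality. No result of [S1], [S2] or [BM] is used.

### Sources of ideas

Recording the branch points and the images of the marked points, and then projecting to $M_{0,n}$, is also done in [BM]. The first two exponents in (1) occur as coefficients in Schwarz's divisor computation [S1, §4.6]. The fibres of our model are Kummer covers of hyperplane arrangements, as in Hirzebruch [H]. Expression (2) below is a form of Koba–Nielsen type. The orders of such forms along the boundary of genus zero moduli spaces are well known (see, for example, [Br]), and they motivate our function $Q$. The language of clusters is borrowed from [DDMM].

## 2. A smooth model

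From now on $g\ge2$ and $n\ge4g+6$. Put $N=2g+2$.

Fix three distinct points $x_1,x_2,x_3\in\mathbb P^1$, and let

$$
B=\{(x_4,\dots,x_n)\in(\mathbb P^1)^{n-3}: x_1,\dots,x_n\text{ are distinct}\},\qquad P=B\times\mathbb P^N .
$$

Here $\mathbb P^N$ is the space of all effective divisors of degree $N$ on $\mathbb P^1$. Let $\Delta\subset\mathbb P^N$ be the discriminant hypersurface.

By a *coordinate* we mean an affine coordinate $T$ on $\mathbb P^1$ that is finite at $x_1,x_2,x_3$. It defines a chart of $P$, on which the $x_i$ are finite and the divisor is cut out by a monic polynomial $f=T^N+a_1T^{N-1}+\dots+a_N$. As $T$ varies, these charts cover $P$.

A general pointed curve in $H_{g,n}$ has a unique degree two map to $\mathbb P^1$ sending its first three marked points to $x_1,x_2,x_3$. Given $T$, it can therefore be written in exactly one way as

$$
y^2=f(T)/f(x_1),\qquad\text{with marked points }(x_1,1),(x_2,y_2),\dots,(x_n,y_n).
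$$

So the function field of $H_{g,n}$ is

$$
K=\mathbb C(P)(y_2,\dots,y_n),\qquad y_i^2=f(x_i)/f(x_1).
$$

It has degree $2^{n-1}$ over $\mathbb C(P)$, because the $f(x_i)$ are pairwise non-proportional irreducible polynomials.

Let $p\colon X\to P$ be the normalization of $P$ in $K$. Then $X$ is quasi-projective, birational to $H_{g,n}$, and **proper over $B$**.

**Lemma 1.** *The variety $X$ is smooth. Let $q$ be a point in a chart of $P$, and let $I$ be the set of $i$ with $f(x_i)=0$ at $q$. In suitable local analytic coordinates at $q$ and at any point above it, $p$ has the form*

$$
\big((w_i)_{i\in I},\,w'\big)\longmapsto\big((w_i^2)_{i\in I},\,w'\big),
$$

*and $f(x_i)$ is a unit times $w_i^2$ for $i\in I$.*

*Proof.* Since $|I|\le N<n$, we can pick $l\notin I$. Put $h_i=f(x_i)/f(x_l)$. By Vandermonde's determinant, the matrix $(\partial f(x_i)/\partial a_j)_{i\in I,\,1\le j\le N}$ has rank $|I|$. Hence the $h_i$ with $i\in I$ are part of a system of local coordinates at $q$. The other $h_i$ are units.

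The equations $w_i^2=h_i$, for $i\ne l$, thus define a smooth finite cover of a Zariski neighbourhood of $q$, with the stated local form. Its function field is $K$, via $w_i=y_i/y_l$ with $y_1=1$. Being normal, it coincides with $X$ over this neighbourhood. ∎

Fix a smooth projective variety $\overline X$ containing $X$ as a dense open subset.

## 3. The form

Let $m=(8g+4)(n-1)$. Raising (1) to the power $m$ clears all denominators in the exponents. This gives a nonzero rational $m$-canonical form $\sigma=\omega^m$ on $P$, which we pull back to $\overline X$. Every formula for $\omega$ is shorthand for its $m$-th power, and the order of $\omega$ along a divisor means $1/m$ times the order of $\sigma$.

The form is more symmetric in terms of the roots $r_1,\dots,r_N$ of $f$. Put $M=n+N$ and

$$
(z_1,\dots,z_M)=(x_1,\dots,x_n,r_1,\dots,r_N).
$$

Call the indices $i\le n$ *marked*. Since $da_1\wedge\dots\wedge da_N=\pm\prod_{i<j}(r_i-r_j)\,dr_1\wedge\dots\wedge dr_N$, we have

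$$
\omega=\prod_{1\le i<j\le M}(z_i-z_j)^{c_{ij}}\;dz_4\wedge\dots\wedge dz_M, \tag{2}
$$

where

$$
c_{ij}=c_{ji}=\begin{cases}
\gamma:=\dfrac{N-4}{2(n-1)}&\text{if both indices are marked},\\[2mm]
\alpha:=\dfrac{n-4}{2(N-1)}&\text{if neither is marked},\\[2mm]
-\dfrac12&\text{otherwise.}
\end{cases}
$$

Both $\alpha$ and $\gamma$ are positive. Since $(n-1)\gamma-N/2=(N-1)\alpha-n/2=-2$, we have

$$
\sum_{j\ne i}c_{ij}=-2\qquad\text{for every }i. \tag{3}
$$

It follows that **$\sigma$ is independent of the coordinate $T$, up to a nonzero constant**. This is clear from (2) for affine changes of $T$. The change $T\mapsto1/T$ divides $z_i-z_j$ by $-z_iz_j$ and $dz_i$ by $-z_i^2$. By (3), it multiplies $\sigma$ by the constant $(x_1x_2x_3)^{2m}$.

**Lemma 2.** *The form $\sigma$ is regular on $X$. If $n\ge4g+7$, it vanishes on $p^{-1}(B\times\Delta)$.*

*Proof.* By the independence of $T$, we may use (1) in any chart. In the coordinates of Lemma 1, both the Jacobian of $p$ and $\sqrt{f(x_1)\cdots f(x_n)}$ are units times $\prod_{i\in I}w_i$, so they cancel. The $x_i-x_j$ are units. Thus $\sigma$ is $\operatorname{disc}(f)^{(n-1)(n-4g-6)}$ times a local generator of $\mathcal O_X(mK_X)$. ∎

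## 4. The form vanishes at infinity

For a nonempty set $S\subset\{1,\dots,M\}$, put

$$
Q(S)=|S|-1+\sum_{\substack{i<j\\ i,j\in S}}c_{ij}.
$$

If $S$ has $s$ marked and $t$ unmarked indices, then

$$
Q(S)=s+t-1+\gamma\binom s2+\alpha\binom t2-\frac{st}2 .
$$

**Lemma 3.** *If $s\le1$, then $Q(S)\ge0$. If $2\le s\le n-2$, then $Q(S)>1$.*

*Proof.* If $s=0$, then $Q(S)\ge t-1\ge0$. If $s=1$, then $Q(S)\ge t/2\ge0$.

Let $2\le s\le n-2$. The inequality $Q(S)>1$ is equivalent to

$$
\gamma\,s(s-1)+\alpha\,t(t-1)>(s-2)(t-2). \tag{4}
$$

This is clear for $t\le1$. Summing (3) over $i\in S$ gives $Q(S)=-1-\frac12\sum_{i\in S,\,j\notin S}c_{ij}$. So $Q$ is unchanged when $S$ is replaced by its complement, which settles the case $t\ge N-1$.

It remains to treat $2\le t\le N-2$. For $k>4$ and $2\le u\le k-2$,

$$
(k-4)\,u(u-1)-(k-1)(u-2)^2=3u(k-u)-4(k-1)\ge2(k-4)>0 .
$$

Apply this with $(k,u)=(n,s)$ and with $(k,u)=(N,t)$. Together with the AM–GM inequality, it gives

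$$
\gamma\,s(s-1)+\alpha\,t(t-1)\ \ge\ \sqrt{\frac{n-4}{n-1}\,s(s-1)\cdot\frac{N-4}{N-1}\,t(t-1)}\ >\ (s-2)(t-2).
$$

This is (4). ∎

**Proposition 4.** *The form $\sigma$ has positive order along every prime divisor $E$ of $\overline X$ contained in $\overline X\setminus X$.*

*Proof.* Let $Y$ be the normalization of $\overline X$ in $K(r_1,\dots,r_N)$. Let $E'\subset Y$ be a prime divisor above $E$, with ramification index $e$, and write $v=\operatorname{ord}_{E'}$. The ramification formula gives

$$
v(\omega)+1=e\,(\operatorname{ord}_E\omega+1).
$$

So we must show that $v(\omega)+1>e$.

*Step 1: clusters.* At the generic point of $E'$, each $z_i$ specializes to a point of the projective line. Choose the coordinate $T$ so that $\infty$ is none of these finitely many points. Then $v(z_i)\ge0$ for all $i$.

For each integer $k\ge1$, the condition $v(z_i-z_j)\ge k$ defines an equivalence relation on $\{1,\dots,M\}$. Let $\mathcal C_k$ be its set of classes, which we call *clusters*. For large $k$ all clusters are singletons, so the sums below have finitely many nonzero terms. Since $z_1,z_2,z_3$ are distinct constants, each cluster contains at most one of the indices $1,2,3$.

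Two distinct indices $i,j$ lie in a common member of $\mathcal C_k$ for exactly $v(z_i-z_j)$ values of $k$. Therefore

$$
\sum_{i<j}c_{ij}\,v(z_i-z_j)=\sum_{k\ge1}\sum_{S\in\mathcal C_k}\ \sum_{\substack{i<j\\ i,j\in S}}c_{ij}. \tag{5}
$$

*Step 2: the differentials.* For each $i\ge4$, choose $i'<i$ maximizing $v(z_i-z_{i'})$, and put $u_i=z_i-z_{i'}$. Then $v(u_i)\ge k$ if and only if $i$ is not the least element of its cluster in $\mathcal C_k$. The indices $1,2,3$ are always least in their clusters. Hence

$$
v(u_4\cdots u_M)=\sum_{k\ge1}\sum_{S\in\mathcal C_k}(|S|-1). \tag{6}
$$

The change of variables from the $z_i$ to the $u_i$ is unitriangular, so

$$
dz_4\wedge\dots\wedge dz_M=u_4\cdots u_M\;\frac{du_4}{u_4}\wedge\dots\wedge\frac{du_M}{u_M}.
$$

If $\tau$ is a local equation of $E'$, then $du_i/u_i-v(u_i)\,d\tau/\tau$ is regular at the generic point of $E'$. Since $d\tau\wedge d\tau=0$, the wedge product of the $du_i/u_i$ has at most a simple pole along $E'$. Combining this with (2), (5) and (6), we obtain

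$$
v(\omega)+1\ \ge\ \sum_{k\ge1}\sum_{S\in\mathcal C_k}Q(S). \tag{7}
$$

*Step 3: two of the $x_i$ collide.* Suppose that $x_1,\dots,x_n$ remained distinct at the generic point of $E$. They would then define a morphism $\operatorname{Spec}\mathcal O_{\overline X,E}\to B$. Since $X\to B$ is proper, the valuative criterion would place the generic point of $E$ in $X$, a contradiction.

So $\operatorname{ord}_E(x_i-x_j)\ge1$ for some $i\ne j$, and therefore $v(x_i-x_j)\ge e$. Thus each of $\mathcal C_1,\dots,\mathcal C_e$ contains a cluster with at least two marked indices.

Every cluster omits at least two of the indices $1,2,3$, so it has at most $n-2$ marked indices. By Lemma 3, every term on the right of (7) is non-negative, and at least $e$ terms are greater than $1$. Hence $v(\omega)+1>e$. ∎

## 5. Proof of the Theorem

By Lemma 2 and Proposition 4, $\sigma$ has no pole on the smooth projective variety $\overline X$. So it is a nonzero element of $H^0(\overline X,mK_{\overline X})$, and $\kappa(\overline X)\ge0$.

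**Lower bounds.** Suppose that $\varphi_1,\dots,\varphi_d\in K$ are algebraically independent, and have poles only along divisors on which $\sigma$ vanishes. For large $\ell$, the forms

$$
\sigma^\ell,\ \varphi_1\sigma^\ell,\ \dots,\ \varphi_d\sigma^\ell
$$

are all regular. The image of the $\ell m$-canonical map then has dimension at least $d$, so $\kappa(\overline X)\ge d$.

The $n-3$ functions $1/(x_i-x_1)$, for $4\le i\le n$, are regular on $B$ and hence on $X$. By Proposition 4 they satisfy the condition above. Thus

$$
\kappa(\overline X)\ge n-3 .
$$

Now let $n\ge4g+7$. The variety $\mathbb P^N\setminus\Delta$ is affine, so it has $N$ algebraically independent regular functions. By Lemma 2 and Proposition 4, their pullbacks also have poles only where $\sigma$ vanishes. Adding them to the previous list gives

$$
\kappa(\overline X)\ge n-3+N=\dim\overline X .
$$

This proves part 1, and completes the proof of the theorem stated in [S1].

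**The upper bound for $n=4g+6$.** We use Iitaka's easy addition inequality [U, §6]: if $V\to W$ is a surjective morphism of smooth projective varieties with connected general fibre $F$, then $\kappa(V)\le\kappa(F)+\dim W$.

Choose $\overline X$ so that $X\to B$ extends to a morphism $\overline X\to(\mathbb P^1)^{n-3}$. Since $X\to B$ is proper, the general fibre $F$ lies in $X$. By the equations in the proof of Lemma 1, $F$ is a smooth cover of $\mathbb P^N$, branched with ramification index two along the $n$ distinct hyperplanes $f(x_i)=0$. It is connected, because the ratios $f(x_i)/f(x_1)$, for $i\ge2$, are independent modulo squares in $\mathbb C(\mathbb P^N)$. The ramification formula gives

$$
\mathcal O_F(2K_F)\cong p^*\mathcal O_{\mathbb P^N}\big(n-2(N+1)\big)=\mathcal O_F .
$$

Hence $\kappa(F)=0$ and $\kappa(\overline X)\le n-3=4g+3$. Together with the lower bound, this proves part 2. ∎
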